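# A proof of crisis-induced Poissonian reversals in a deterministic three-mode model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of Gissinger's three-mode dynamo model suggest that its reversals arise from a crisis between two symmetric chaotic attractors, with exponentially distributed waiting times and a critical exponent near $1/2$. We give a computer-free proof of this scenario in an explicit asymptotic region of parameters of the same equations. In this region the flow reduces to the map $u\mapsto s(u-1-\ln u)-h$. Before the crisis there are two attracting sets of opposite polarity, each with positive entropy. After it, every sequence of sufficiently long polarity intervals is realized. Near the crisis, successive waiting times converge in law to independent exponential variables. The exponent of their time scale is exactly $1/2$, and we determine the prefactor.

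## 1 Introduction

Random changes of sign of a large scale field, such as those of the Earth's magnetic dipole, are usually modeled by noise acting on a bistable system. Whether a few deterministic modes can produce the same statistics is more delicate. One must show that the waiting times are exponentially distributed, and also that each one is independent of the previous ones.

In this article we study this question for the system

$$
\dot Q=\mu Q-VD,\qquad \dot D=-\nu D+VQ,\qquad \dot V=\Gamma-V+QD, \tag{1}
$$

which couples a dipole $D$, a quadrupole $Q$ and a velocity mode $V$ [1,2]. It is invariant under $(Q,D,V)\to(-Q,-D,V)$. A reversal is a change of sign of $D$.

For $\nu=0.1$ and $\Gamma=0.9$, Gissinger [1] found numerically that two chaotic attractors merge when $\mu$ falls below a value $\mu_c$, in a crisis of the kind described in [3,4]. His data showed exponential waiting times with a scale close to $(\mu_c-\mu)^{-1/2}$, but did not determine the exponent. The model has since been used for data assimilation [5], and its unstable periodic orbits and periodic windows have been studied numerically [6,7]. We know of no proof of chaos, of the crisis, or of the waiting time law for (1).

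Rigorous results exist for interval maps. They cover escape through a hole [8,9,10] and Markov limits for jumps between almost invariant sets of expanding maps [11,12]. They take the map as given, whereas here it must be derived from a flow and controlled over an unbounded number of returns.

Our reduction builds on two earlier ideas. Hughes and Proctor [13] treated $\Gamma=0$ and small $\mu$ by splitting the motion into slow and fast phases, which leads to a one-dimensional map. Reversals caused by weakly breaking invariant subspaces appear in the heteroclinic models of [14,15].

To state the result, fix a real number $k\ge4$ and set

$$
z=k+1,\quad y=k-1,\quad \phi(x)=x-\ln x,\quad L=\phi(z)-\phi(y),
$$

$$
\beta=\phi'(y),\qquad \sigma=\frac{\phi'(y)}{\phi'(z)}=1-\frac{2}{k(k-1)}\in\Big[\frac56,1\Big),\qquad s=\sigma^2 .
$$

The small parameter is $\mu_c>0$. We write $\Lambda=\ln(1/\mu_c)$ and take

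$$
\nu=1-2\eta,\qquad \eta=e^{-L/\mu_c}.
$$

In section 2 we construct a threshold $\Gamma_c=2(1-\nu)\,(\cot(\pi/k)+o(1))$. For $|\mu-\mu_c|\le\mu_c^2$ and $|\Gamma-\Gamma_c|\le\mu_c\Gamma_c$, the distance to the crisis is

$$
\varepsilon=\sigma(1+\sigma)L\,\frac{\mu_c-\mu}{\mu_c^2}+\frac{(1-s)\beta k^2\sin(2\pi/k)}{2\pi}\,\frac{\Gamma-\Gamma_c}{\mu_c\Gamma_c}. \tag{2}
$$

The solutions we consider are trains of pulses, in each of which $|D|$ rises to $k+o(1)$. Finally, $\rho_*$ denotes the invariant probability density of

$$
T_0(v)=\ln\big(s(e^v-1-v)\big).
$$

We will show that it is unique, continuous and positive.

**Theorem.** *There are $\theta,\varepsilon_0>0$ such that the following holds for all sufficiently small $\mu_c$.*

*(a) If $-\varepsilon_0\le\varepsilon\le-\mu_c^\theta$, system (1) has two compact attracting sets, exchanged by the symmetry and contained in $D>0$ and $D<0$ respectively. Each has positive topological entropy.*

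*(b) If $\mu_c^\theta\le\varepsilon\le\varepsilon_0$, there is $N_0=O(\ln\Lambda)$ with the following property. For every sequence of integers $N_1,N_2,\ldots\ge N_0$, some bounded solution has exactly $2N_j+1$ pulses between its $j$-th and $(j+1)$-th reversals, for all $j$.*

*(c) Let $\mu_c\to0$ with $\mu_c^\theta\le\varepsilon\le\Lambda^{-4}$. Draw the initial condition uniformly from the open set $\mathcal U$ defined at the end of section 2. Let $\tau_1$ be the time of the first reversal and $\tau_2,\tau_3,\ldots$ the following waiting times. For every fixed $j$, the vector $(\tau_1,\ldots,\tau_j)/\bar\tau$ converges in law to $j$ independent exponential variables of mean one, where*

$$
\bar\tau=\frac{\sigma\ln(z/y)}{\rho_*(0)\,\mu_c\sqrt{2\varepsilon}} . \tag{3}
$$

Thus the rescaled reversal times converge to a Poisson process. At $\Gamma=\Gamma_c$, formula (3) reads $\bar\tau=C_k(\mu_c-\mu)^{-1/2}$, which is the law suggested in [1]. Our parameters form an asymptotic region that does not contain the values simulated there. We return to this point in section 5.

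## 2 Pulses and return map

Put $p=(V+D)/2$, $m=(V-D)/2$ and $G=\Gamma/(1-\nu)$. System (1) becomes

$$
\begin{aligned}
\dot Q&=\mu Q-p^2+m^2,\\
\dot p&=(Q-1)p+\eta(G+p-m),\\
\dot m&=-(Q+1)m+\eta(G-p+m),
\end{aligned} \tag{4}
$$

with the symmetry $(Q,p,m)\to(-Q,m,p)$. We assume $G=2\cot(\pi/k)+o(1)$, so that $1<G<k-1$.

Let $\ell=\mu_c^{-\theta}$ and $r=e^{-\ell}$. Then $\eta$ is smaller than any power of $r$, and $r$ is smaller than any power of $\mu_c$. The letters $C,c$ denote positive constants independent of $\mu_c$. We write $\tilde O(x)$ for a quantity bounded by $C\ell^n x$, with $n$ independent of $\theta$. Only finitely many such bounds occur. We fix $\theta<1/10$ so small that every $\tilde O(\mu)$ below is $O(\mu^{1/2})$.

For $\eta=0$ the plane $m=0$ is invariant, and a pulse is a solution of

$$
\dot X=\mu X-P^2,\quad \dot P=(X-1)P,\qquad X(0)=q,\quad P(0)=r. \tag{5}
$$

Define $t_0>0$ by $k\,\mathrm{sech}(kt_0)=r$. Set $t_1=2t_0$ and $\omega=ke^{-2t_0}/r$. Then $t_1=O(\ell)$ and $\omega\asymp e^{(1-2/k)\ell}$, so $\omega\ge ce^{\ell/2}$. The effect of a pulse is described by three functions:

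$$
J(q)=-X(t_1),\qquad A(q)=\frac{e^{-2t_1}}{\omega P(t_1)}\int_0^{t_1}e^{2t}P\,dt,\qquad R(q)=\frac{\int_0^{t_1}e^{2t}P^2dt}{\int_0^{t_1}e^{2t}P\,dt}.
$$

**Lemma 1.** *These functions are analytic in $(q,\mu)$ on the complex domain $|q-z|\le2\ell^{-3}$, $|\mu|\le2\mu_c$, where*

$$
J=q-2+\tilde O(\mu_c),\qquad R=2\cot\frac{\pi}{q-1}+\tilde O(\mu_c),\qquad A=\frac\pi k\sec\frac\pi k+o(1).
$$

*Proof.* For $\mu=0$ the solution of (5) is

$$
P_0=\kappa\,\mathrm{sech}\,\kappa(t-t_q),\qquad X_0=1-\kappa\tanh\kappa(t-t_q),
$$

with $\kappa^2=(q-1)^2+r^2$ and $e^{\kappa t_q}=(\kappa+q-1)/r$. On $[0,t_1]$ we have $\kappa(t-t_q)=k(t-t_0)+O(\ell^{-2})$.

In general write $P=P_0e^\xi$ and $X=X_0+\dot\xi$. Then

$$
\ddot\xi=\mu X-P_0^2(e^{2\xi}-1),\qquad \xi(0)=\dot\xi(0)=0.
$$

Put $d(t)=1+|t-t_0|$, so that $|t-t'|\le d(t)d(t')$. As long as $|\xi|,|\dot\xi|\le1$,

$$
\frac{|\xi(t)|}{d(t)}\le C\mu_c\ell^2+C\int_0^t d^2|P_0|^2\,\frac{|\xi|}{d}\,dt'.
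$$

The integral of $d^2|P_0|^2$ is bounded. Gronwall's inequality therefore gives $\xi=\tilde O(\mu_c)$, and then $\dot\xi=\tilde O(\mu_c)$, on all of $[0,t_1]$. This proves the estimate for $J$ and gives $P(t_1)=r(1+o(1))$.

The other two estimates follow from

$$
\int_{\mathbb R}e^{2t}P_0\,dt=\pi e^{2t_q}\sec\frac\pi\kappa,\qquad \int_{\mathbb R}e^{2t}P_0^2\,dt=2\pi e^{2t_q}\csc\frac\pi\kappa .
$$

The parts of these integrals outside $[0,t_1]$ have relative size $O(e^{-(k-2)t_0})=O(e^{-\ell/2})$. Analyticity follows from analytic dependence of solutions on data and parameters. ∎

On $|q-z|\le\ell^{-3}$, Cauchy's inequalities allow us to differentiate the estimates for $J$ and $R$ three times in $q$. The corresponding derivatives of $A$ are $\tilde O(1)$. In particular $R$ is increasing for real $q$. Cauchy's inequalities in $\mu$ show that, for $|\mu-\mu_c|\le\mu_c^2$, replacing $\mu$ by $\mu_c$ changes $J$ and $R$ by $\tilde O(\mu^2)$ and $A$ by $O(\mu)$.

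We now follow a pulse and the slow phase after it in the full system. For a sign $\varsigma=\pm$, define

$$
\Sigma_\varsigma=\{p=\varsigma r,\ |Q-z|\le\ell^{-3},\ |m|\le k\eta\},\qquad S_\varsigma(q)=A(q)\big(G-\varsigma R(q)\big).
$$

The quantity $S_\varsigma$ is a Melnikov integral. It measures the seed that one pulse leaves for the next.

**Lemma 2.** *Start on $\Sigma_\varsigma$ with $Q=q$, and suppose that $S=S_\varsigma(q)$ satisfies $|S|\ge e^{-\ell/8}$. After one pulse, and a time $(\ln(z/y)+o(1))/\mu$, the solution crosses the symmetric image of $\Sigma_{\mathrm{sgn}\,S}$ transversally. It does so at $Q=-\bar q$, where*

$$
\phi(\bar q)=\phi(J(q))+\mu\ln\frac{r}{\eta\omega|S|}+O(e^{-\ell/4}). \tag{6}
$$

*During this time $D$ changes sign exactly once if $\varsigma=+$ and $S>0$. Otherwise it does not vanish.*

*Proof.* On $[0,t_1]$, Gronwall's inequality shows that $(Q,p,m)$ differs from $(X,\varsigma P,0)$ by at most $\eta e^{C\ell}\le\sqrt\eta$. Moreover

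$$
\exp\Big(-\int_t^{t_1}(X+1)\Big)=e^{-2(t_1-t)}\frac{P(t)}{P(t_1)}.
$$

Variation of constants in the equation for $m$ then gives $m(t_1)=\eta(\omega S+O(1))$. We also have $|p(t_1)|\le2r$.

Restart time at $t_1$ and put $Y=-Q$. The equations are

$$
\dot Y=\mu Y+p^2-m^2,\quad \dot m=(Y-1+\eta)m+\eta(G-p),\quad \dot p=-(Y+1-\eta)p+\eta(G-m).
$$

As long as $|m|\le r$, $|p|\le3r$ and $t\le1/\mu$, we have $Y=Je^{\mu t}+O(r^2/\mu)\ge5/2$. Hence

$$
|p(t)|\le2r\,e^{-\int_0^t(Y+1-\eta)}+k\eta/3, \tag{7}
$$

so the bound on $p$ persists. Since $\omega|S|\ge ce^{3\ell/8}$, we also get

$$
m(t)=\eta(\omega S+O(1))\,e^{\int_0^t(Y-1+\eta)}
=\eta\omega S\exp\Big(\frac{\phi(Je^{\mu t})-\phi(J)}{\mu}+O(e^{-\ell/4})\Big).
$$

Thus $m$ keeps the sign of $S$, and $|m|\gg\eta$ has positive derivative. It reaches $r$ when (6) holds.

Because $\phi(z)=\phi(y)+L$, equation (6) gives $\bar q-z=\sigma(q-z)+o(\ell^{-3})$. So $|\bar q-z|<\ell^{-3}$, and the elapsed time is $(\ln(z/y)+o(1))/\mu<1/\mu$. The integral in (7) is then larger than $2/\mu$. As $L<2$, we obtain $|p|<k\eta$ at the crossing.

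It remains to examine $D=p-m$. During the pulse $|p|\gg|m|$, so $D$ has sign $\varsigma$. In the slow phase there are three cases.

- If $\varsigma=-$, then $S>0$ and $p\le k\eta<m$. So $D<0$.
- If $\varsigma=+$ and $S<0$, then $m<0$, while $p$ stays positive because $\dot p>0$ at $p=0$. So $D>0$.
- If $\varsigma=+$ and $S>0$, then $D$ starts positive and ends negative. At any zero $\dot D=VQ=2mQ<0$, so there is exactly one. ∎

We identify each section with its symmetric image. Let $q_0$ solve $R(q_0)=G$, and introduce

$$
u=\beta(q-q_0)/\mu,\qquad b=\beta(q_0-z)/\mu .
$$

Our choice of $\Gamma_c$ will ensure that $q_0$ exists and $b=\tilde O(1)$. The sign of $S_+$ is opposite to that of $u$, while $S_->0$. We therefore obtain a return map $\Pi$ on $\Sigma_+$ with two pieces:

- For $u>0$, the orbit returns through $\Sigma_-$ after two pulses, with no reversal.
- For $u<0$, the orbit returns after one pulse and one reversal.

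To compute $\Pi$, drop the error in (6) and write it as $\phi(\bar q)=\phi(z)+\mu\Theta$, where

$$
\Theta=\frac{\phi(J(q))-\phi(y)}{\mu}+L\Big(\frac1{\mu_c}-\frac1\mu\Big)+\ln\frac r\omega-\ln|S_\varsigma(q)|.
$$

Then $\bar u+b=\sigma\Theta+O(\mu\Theta^2)$. By Lemma 1, up to errors $\tilde O(\mu)$:

- the first term of $\Theta$ is $u+b$ plus a constant of size $\tilde O(1)$;
- $\ln S_-=\ln(2AR)$;
- $\ln|S_+|=\ln|u|+\ln(\mu_cAR'/\beta)$.

Here the constant and $A,R,R'$ are evaluated at $q=z$, $\mu=\mu_c$. The maps $u\mapsto\bar u$ starting from $\Sigma_\pm$ are thus

$$
F_+(u)=\sigma(u-\ln|u|)+a_++\tilde O(\mu),\qquad F_-(u)=\sigma u+a_-+\tilde O(\mu), \tag{8}
$$

$$
a_\pm=c_\pm-(1-\sigma)b-\sigma L\,\frac{\mu_c-\mu}{\mu_c^2}.
$$

The constants $c_\pm=\tilde O(1)$ depend only on $\mu_c$, and $c_+-c_-=\sigma\Lambda+O(1)$. The remainders in (8) are smooth functions of the two arguments $u$ and $\ln|u|$. By the derivative bounds following Lemma 1, they are $\tilde O(\mu)$ in $C^2$ when both arguments lie in $[-\ell^2,\ell^2]$.

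Let $f=F_-\circ F_+$ for $u>0$, and $f=F_+$ for $u<0$. For $u>0$,

$$
f(u)=s(u-\ln u)+\sigma a_++a_-+\tilde O(\mu).
$$

The crisis occurs when the minimum of $f$ crosses zero. Accordingly we define

$$
b_c=\frac{s+\sigma c_++c_-}{1-s},\qquad \Gamma_c=(1-\nu)\,R\big(z+\mu_cb_c/\beta\big)\Big|_{\mu=\mu_c}.
$$

This has the asymptotic form announced in the introduction. For the parameters of the theorem, solving $R(q_0)=G$ gives

$$
b-b_c=\beta\,\frac{R}{R'}\,\frac{\Gamma-\Gamma_c}{\mu_c\Gamma_c}+\tilde O(\mu),\qquad \frac R{R'}=\frac{k^2\sin(2\pi/k)}{2\pi}+\tilde O(\mu).
$$

It follows that $s+\sigma a_++a_-=-\varepsilon+\tilde O(\mu)$ and $a_+=\sigma\Lambda/(1+\sigma)+O(1)$.

The minimum of $f$ lies at $u=1+\tilde O(\mu)$. We move it to $u=1$ by multiplying $u$ by a factor $1+\tilde O(\mu)$, which preserves the form of (8). We denote the minimum value by $-h$.

The reduction can now be summarized. For $e^{-\ell/10}\le|u|\le\ell$, Lemma 2 applies, $\Pi$ is continuous, and

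$$
|u(\Pi x)-f(u(x))|\le e^{-\ell/5}. \tag{9}
$$

For positive $u=e^v$ in this range,

$$
f(e^v)=\Psi(v)-h,\qquad \Psi=s\psi+w,\qquad \psi(v)=e^v-1-v,\qquad h=\varepsilon+\tilde O(\mu). \tag{10}
$$

Here $w(0)=w'(0)=0$ and $\|w\|_{C^2}=\tilde O(\mu)$. We cut off $w$ outside $[-\ell/10,\ln\ell]$, so that $\Psi$ is defined on $\mathbb R$ with the same bounds. In all three parts of the theorem, $h/\varepsilon\to1$.

The set $\mathcal U$ is the region swept by $\{1<u<2,\ |m|<k\eta\}\subset\Sigma_+$ during the times $0<t<1$.

## 3 Crisis and chaotic reversals

For small $h\ge0$, put

$$
H=\{v:\Psi(v)\le h\},\qquad T(v)=\ln(\Psi(v)-h)\quad(v\notin H).
$$

The map $T$ is $f$ in the variable $v=\ln u$, and entering $H$ leads to a reversal. The ratios $\Psi/(s\psi)$ and $\Psi'/(s\psi')$ tend to $1$ uniformly on $\mathbb R\setminus\{0\}$. Hence $H$ is an interval, and $T$ maps each of the two components of its complement diffeomorphically onto $\mathbb R$. As $h,\mu_c\to0$,

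$$
|H|=(1+o(1))\sqrt{8h/s}. \tag{11}
$$

Although $f$ has a critical point, $T$ is uniformly expanding in a suitable metric $dv/W$.

**Lemma 3.** *There are $\lambda<1$, $\alpha\in(0,1/2)$ and a smooth function $W\ge1$, with $W(v)\asymp e^{\alpha|v|}$, such that*

$$
W\circ T\le\lambda\,|T'|\,W \tag{12}
$$

*for all small $\mu_c$ and $h\ge0$. The same inequality holds for $T_0$.*

*Proof.* Start with $W_0=e^{-v/2}+e^{v/2}/4\ge1$. With $g=\Psi-h$,

$$
\chi:=\frac{W_0\circ T}{|T'|W_0}=\frac{\sqrt g\,(1+g/4)}{|\Psi'|W_0}.
$$

This increases with $g$, so $\chi\le(1+o(1))\chi_0$, where

$$
\chi_0=\frac{\sqrt{u\psi}}{\sigma|u-1|}\cdot\frac{1+s\psi/4}{1+u/4},\qquad \psi=u-1-\ln u .
$$

For $u>1$ we have $u\psi\le(u-1)^2$ and $\psi\le u-1$. Therefore

$$
\chi_0\le\frac{1+s(u-1)/4}{\sigma(1+u/4)}\le\max\Big(\frac{24}{25},\sigma\Big),
$$

since the middle expression is monotone in $u$.

For $u=e^{-t}<1$ we have $(1-u)^2/u\ge t^2+t^4/12$, and so

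$$
\chi_0^2\le\frac{36}{25}\,\frac{\psi(1+\psi/4)^2}{t^2(1+t^2/12)} .
$$

If $t\le1$, then $\psi\le t^2/2$, and this is at most $\frac{18}{25}(\frac98)^2<(\frac{24}{25})^2$. If $t\ge1$, then $\psi\le t^2/(1+t)\le t-\frac12$, and

$$
\chi_0^2\le\frac{9\,(7+2t)^2}{400\,(1+t)(1+t^2/12)}\le\frac9{10}.
$$

Thus $\chi$ is bounded away from $1$ from above.

The ratio $\chi/|T'|$ is also bounded. Indeed $1/|T'|$ is bounded for $v\ge-1$, while for $v\le-1$ we have $1/|T'|=O(|v|)$ and $\chi=O(|v|^{3/2}e^{v/2})$. For $W=W_0^{1-\delta}$,

$$
\frac{W\circ T}{|T'|W}=\chi^{1-2\delta}\Big(\frac{\chi}{|T'|}\Big)^{\delta}.
$$

A small fixed $\delta>0$ gives (12), with $\alpha=(1-\delta)/2$. ∎

The real line has finite length in the metric $dv/W$. The monotonicity intervals of $T_0^n$ therefore have length $O(\lambda^n)$ in this metric. They cover $\mathbb R$ up to finitely many points, and $T_0^n$ maps each of them onto $\mathbb R$.

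We pass from intervals to solutions by the usual crossing argument for topological horseshoes [16]. For compact intervals in the range of (9), write $I\to I'$ if $f(I)$ contains the $2e^{-\ell/5}$-neighborhood of $I'$. In that case, any path in $\Sigma_+$ whose $u$-range is $I$ has a subpath whose image under $\Pi$ has $u$-range $I'$. Taking nested subpaths shows that every infinite chain of arrows is followed by an orbit of $\Pi$.

*Proof of (a).* Here $h<0$. On $[|h|/2,\ell]$ we have $|h|\le f\le\ell-1$. By (9) and Lemma 2, $\Pi$ maps the rectangle

$$
\mathcal T=\{|h|/2\le u\le\ell\}\subset\Sigma_+
$$

into its interior. The orbits through $\bigcap_n\Pi^n\mathcal T$ form a compact attracting set. By Lemma 2 it lies in $D>0$, and its symmetric image lies in $D<0$.

Let $f_0(u)=s(u-1-\ln u)$. Since the monotonicity intervals of $T_0^n$ shrink, there are $n$ and two disjoint compact intervals in $(1,2)$ that $f_0^n$ maps onto $[1/2,3]$, with all intermediate images positive. For small $\varepsilon_0$ and $\mu_c$, the function $u\circ\Pi^n$ is within $1/10$ of $f_0^n\circ u$ over these intervals. The crossing argument, applied to $\Pi^n$, realizes every itinerary between them.

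The points with such itineraries form a compact forward invariant set that maps onto the full shift on two symbols. So does the intersection of its forward images, which lies in the attracting set. The entropy is therefore positive. ∎

*Proof of (b).* Here $h>0$. Define

$$
I_R=[-h/2,-e^{-\ell/10}],\qquad I_L=[e^{-\ell/10},1],\qquad I_n=[\sigma^{-n},M\sigma^{-3n}].
$$

The constant $M$ is chosen so that $f(u)\ge\sigma^3u+1$ for $u\ge M$. We also have $f(u)\le su$ for $u\ge1$, and $f(1)=-h$. These inequalities give $I_n\to I_{n-1}$ whenever $n\ge1$ and $I_n\subset[1,\ell]$. They also give $I_0\to I_L$.

Since $f(I_L)\supset[-h,c\ell]$, we have $I_L\to I_L$ and $I_L\to I_R$. By (8), $f(I_R)\supset[C\Lambda,c\ell]$. As $\Lambda^3\ll\ell$, it follows that $I_R\to I_n$ for some $n=O(\ln\Lambda)$. We can therefore concatenate loops

$$
I_R\to I_n\to\cdots\to I_0\to I_L\to\cdots\to I_L\to I_R
$$

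with any positive number of visits to $I_L$ in each. A loop with $N$ positive values of $u$ contains $2N+1$ pulses and one reversal. Every $N\ge n+2$ can be obtained. ∎

## 4 Distribution of the waiting times

Throughout this section $\mu_c\to0$ and $h\to0$. Densities that have not yet entered $H$ evolve under the transfer operator

$$
\mathcal L\rho(v')=\sum_{T(v)=v'}\frac{\rho(v)}{|T'(v)|}.
$$

Let $\mathcal L_0$ be the operator associated with $T_0$. For integrable, locally absolutely continuous $\rho$, set

$$
\|\rho\|=\int|\rho'|\,W\,dv .
$$

Then $\sup|\rho|\le\|\rho\|$ and $|\rho|W\le C\|\rho\|$. Sets bounded in this norm are thus relatively compact in $L^1$. We first prove an inequality of Lasota–Yorke type [17].

**Lemma 4.** *There are $\lambda_1<1$ and $C$ such that, for small $\mu_c$ and $h$,*

$$
\|\mathcal L\rho\|\le\lambda_1\|\rho\|+C\|\rho\|_{L^1}, \tag{13}
$$

*and likewise for $\mathcal L_0$. Moreover, $\mathcal L_0^n\rho\to\rho_*$ in $L^1$ for every probability density $\rho$, where $\rho_*$ is positive and $\|\rho_*\|<\infty$.*

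*Proof.* Both branches of $T$ are onto, so differentiating $\mathcal L\rho$ produces no boundary terms. A change of variables and (12) give

$$
\|\mathcal L\rho\|\le\lambda\|\rho\|+\int_{\mathbb R\setminus H}K\,|\rho|\,W,\qquad K=\Big|1-\frac{(\Psi-h)\Psi''}{\Psi'^2}\Big|\,\frac{W\circ T}{W}.
$$

From (10), $K=O(ve^{-v})$ for $v\ge1$, and $K=O(|v|^2e^{-\alpha|v|})$ for $v\le-1$. For $|v|\le1$, convexity gives $\Psi-h\ge c\,\mathrm{dist}(v,H)^2$, so $K\le C\,\mathrm{dist}(v,H)^{-2\alpha}$.

Since $2\alpha<1$, the integral of $K$ outside $\{1/B\le|v|\le B\}$ is uniformly small when $B$ is large. This region contributes at most $\frac12(1-\lambda)\|\rho\|$ for a suitable fixed $B$. On the remaining set, $KW$ is uniformly bounded for small $h$. This proves (13).

For the second assertion we use the lower function theorem [18, Theorem 5.6.2]. It concerns a positive linear operator on $L^1$ that preserves integrals. Suppose there is a nonzero integrable $g\ge0$ such that $\|(\mathcal L_0^n\rho-g)^-\|_{L^1}\to0$ for every density $\rho$. Then the iterates of every density converge to a unique invariant density.

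If a density has finite norm, (13) shows that its late iterates have norm below a fixed $C_1$. Any density with this bound has mass at least $1/2$ on a fixed interval $[-B,B]$. Divide that interval into equal cells of length at most $1/(4C_1)$. The lower Riemann sum is then at least $1/4$, so the density is at least $1/(8B)$ throughout one cell.

For some fixed $n$, every cell contains a monotonicity interval of $T_0^n$. After $n$ more steps, the density thus exceeds the minimum $g$ of finitely many fixed positive continuous functions. Densities of finite norm are dense among all densities, so the theorem applies and $\rho_*\ge g$. Applying (13) to differences of iterates shows that they are Cauchy for $\|\cdot\|$. Hence $\|\rho_*\|<\infty$. ∎

The next lemma is proved by following conditional densities, as in [8]. The rate $\rho_*(0)|H|$ is the familiar small-hole formula [9]. We need it for initial densities whose norm diverges, together with the position of entry into the hole.

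**Lemma 5.** *Let $h>0$, and let $v_0$ have density $\rho$ with $\sqrt h\,\|\rho\|\to0$. Let $N$ be the first $n\ge0$ such that $v_n=T^n(v_0)$ lies in $H$. Then $\rho_*(0)|H|N$ converges in law to an exponential variable of mean one. Up to $o(1)$ in total variation, $v_N$ is uniform on $H$ and independent of $N$.*

*Proof.* Let $\rho_n$ be the density of $v_n$ conditioned on $N\ge n$. By (13),

$$
\|\rho_{n+1}\|\le\frac{\lambda_1\|\rho_n\|+C}{1-|H|\,\|\rho_n\|}.
$$

Fix $\lambda_2\in(\lambda_1,1)$. Since $|H|\,\|\rho\|\to0$, induction gives

$$
\|\rho_n\|\le\lambda_2^n\|\rho\|+C_2. \tag{14}
$$

After $n_0=O(\ln(2+\|\rho\|))$ steps, $\rho_n$ stays in the set $\mathcal K$ of densities with norm at most $C_2+1$.

For $\varrho\in\mathcal K$, inequality (13) gives

$$
\sup|\mathcal L^{2i}(\varrho-\rho_*)|\le C\lambda_1^i+C\|\mathcal L^i(\varrho-\rho_*)\|_{L^1}. \tag{15}
$$

The inverse branches of $T$ converge to those of $T_0$ in $C^1$ on compact sets. Hence $\mathcal L\to\mathcal L_0$ strongly in $L^1$, and for fixed $i$ we have $\mathcal L^{2i}\rho_*\to\rho_*$ locally uniformly. Since $\mathcal K$ is relatively compact, Lemma 4 gives $\mathcal L_0^i\varrho\to\rho_*$ uniformly over $\mathcal K$.

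The right side of (15) can therefore be made arbitrarily small by first taking $i$ large, then $\mu_c$ and $h$ small. The mass lost during these $2i$ steps tends to zero. So for each $\delta>0$ there is $i$ such that, for small $\mu_c$ and $h$,

$$
\sup_H|\rho_n-\rho_*(0)|\le\delta\qquad\text{for all }n\ge n_0+2i .
$$

By (14),

$$
\mathbb P(N<n_0+2i)\le C|H|(\|\rho\|+n_0+i)\to0.
$$

Finally, $\mathbb P(N=n\mid N\ge n)=\int_H\rho_n$. Given $N=n$, the point $v_N$ has density proportional to $\rho_n$ on $H$. Both assertions follow. ∎

*Proof of (c).* We first treat the one-dimensional orbit $u_{n+1}=f(u_n)$, and then compare it with the flow.

The divergence of (1) is constant, and $\dot p=r(k+o(1))$ on $\Sigma_+$. The uniform law on $\mathcal U$ therefore induces a law for $u_0$ that converges in total variation to the uniform law on $(1,2)$. This law can be approximated arbitrarily well by a fixed smooth density. Lemma 5 then applies to the first polarity interval.

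Next we follow an orbit through a reversal. Parametrize $H$ affinely by $\zeta\in[-1,1]$. Since $\Psi''=s+o(1)$ on $H$, we have $(\Psi-h)/h\to\zeta^2-1$ in $C^1$. By (8), the first value of $u$ after the reversal is

$$
U-\sigma\ln(1-\zeta^2)+o(1),\qquad U=a_+-\sigma\ln h\asymp\Lambda .
$$

The error tends to zero in $C^1$ on compact subsets of $(-1,1)$. The function $\ln(1-\zeta^2)$ has nonzero derivative except at $\zeta=0$. Thus, for uniform $\zeta$, the law of $u-U$ converges in total variation to a fixed absolutely continuous law.

Up to an arbitrarily small error $\delta$ in total variation, replace that law by a fixed smooth density $\varpi$ of compact support. The variable $v=\ln u$ then has density $e^v\varpi(e^v-U)$, whose norm is

$$
O(U^{1+\alpha})=O(\Lambda^{3/2}).
$$

Since $h=O(\Lambda^{-4})$, Lemma 5 applies again. By its last assertion, this new initial value is asymptotically independent of the previous entrance times.

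We repeat this argument $j$ times, and let $\mu_c\to0$ and then $\delta\to0$. The entrance times $N^{(1)},\ldots,N^{(j)}$ of the successive polarity intervals, multiplied by $\rho_*(0)|H|$, converge jointly to independent exponential variables.

It remains to transfer this conclusion to $\Pi$. For a large constant $B$, the first $j$ reversals take at most $Bh^{-1/2}$ steps, except with small probability. Recall that $h\ge1/(2\ell)$. The set $\{|\Psi-h|<\ell^{-2}\}$ therefore has length $O(\ell^{-2}h^{-1/2})$. After the smoothing above, all conditional densities are $O(\Lambda^{3/2})$ by (14). The probability that $|u_n|<\ell^{-2}$ at one of these steps is thus

$$
O\big(B\Lambda^{3/2}\ell^{-2}h^{-1}\big)\to0 .
$$

On the complementary event, (8) and (10) keep the orbit in $[-h,\ell/2]$. Within distance $\ell^{-2}/2$ of its points we have $|f'|\le C\ell^2$. Induction using (9) now gives, for the true orbit with the same initial $u$,

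$$
|u(\Pi^nx)-u_n|\le(C\ell^2)^{n+1}e^{-\ell/5}\ll\ell^{-2},
$$

because $n=O(\ell^{1/2})$. The two orbits have the same sequence of signs, and hence the same reversals. By Lemma 2,

$$
\tau_i=\big(2N^{(i)}+O(1)\big)\,\frac{\ln(z/y)+o(1)}{\mu}
$$

with probability tending to one. Combining this with (11) and $h/\varepsilon\to1$ gives (3). ∎

## 5 Physical interpretation and comparison with the simulations

The mechanism can be read from the exact identity

$$
\frac{d}{dt}(V^2-D^2)=-2(V^2-D^2)+2\Gamma V-2(1-\nu)D^2 .
$$

For $\Gamma=0$ and $\nu<1$, the two wedges $\pm D>|V|$ are forward invariant, so a dipole that has entered one of them never reverses. The function $S_+$ compares the last two terms over one pulse. The forcing is linear in the amplitude and the confining term is quadratic, so a sufficiently weak pulse triggers a reversal. The crisis occurs when the chaotic fluctuations first reach this threshold.

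By (2), reversals appear when $\mu$ decreases, as observed in [1]. They also appear when $\Gamma$ increases. This agrees with the suggestion in [1] that stronger breaking of the equatorial symmetry ends a superchron.

The exponent $1/2$ comes from the quadratic minimum of $f$, as in the classical argument for one-dimensional maps [3]. Independence of the waiting times requires more. Each reversal sends the orbits into a narrow bundle, which must spread out before it meets the hole again. The upper bound $\varepsilon\le\Lambda^{-4}$ guarantees this.

The theorem has the following limits.

- The quantities $1-\nu$ and $\Gamma$ are exponentially small in $1/\mu$. The case $\nu=0.1$, $\Gamma=0.9$ remains open.
- The dipole is close to zero between pulses, so this regime does not reproduce the bimodal intensity distribution of [1].
- We do not show that the attracting sets in (a) are transitive, and they may contain stable periodic orbits.
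- Part (c) is convergence in law in a joint limit. It makes no claim about moments, or about $\varepsilon\to0$ at fixed $\mu_c$, where the theory of [4] predicts a correction to the exponent.

## 6 Conclusion

In an explicit asymptotic region, system (1) passes from two symmetric attracting sets with positive entropy to a regime of chaotic reversals. Close to this transition, the rescaled reversal times converge to a Poisson process with the time scale (3). Three deterministic equations with quadratic couplings are therefore enough to produce both the exponential law and the independence of successive waiting times. Reaching the parameters used for geomagnetic comparisons will probably require computer-assisted estimates of the return map.
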